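\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Ion}{I_{\mathrm{ion}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Div}{div}
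\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Electromechanical bidomain model at finite strain]
{Stochastic electromechanical bidomain model at finite strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic bidomain equations coupled to incompressible
nonlinear elasticity in two and three dimensions. The deformation minimizes
an energy that depends on the activation of the tissue, and the
conductivities depend on the deformation gradient. Earlier global existence
results linearize the elasticity and truncate the conductivities. We remove
both simplifications, without adding a regularizing term or assuming small
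data. We prove that weak martingale solutions exist on any time interval for
a residual set of body forces, which is independent of the electrical data.
Under an additional growth condition, they exist for every Lipschitz body
force perturbed by an arbitrarily small nondegenerate Brownian motion. For
arbitrary body forces we construct relaxed solutions, and we show by example
that the relaxation cannot always be avoided. The results cover
Mooney--Rivlin materials, exponential laws of Holzapfel--Ogden type, and
planar neo-Hookean materials. The main step shows that an irregular load
leaves only one energy minimizer at almost every time, simultaneously along
all possible activation paths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

An electrical wave makes the cardiac muscle contract, and the contraction
changes the way the muscle conducts the wave. Standard models of this loop
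couple the bidomain equations \cite{CPS} to quasistatic finite elasticity,
through an active strain \cite{Cher,NQR} or an active stress \cite{NP}. The
strains are large, so simulations use nonlinear constitutive laws; see
\cite{QDR} for a survey.

The existence theory has been confined to a simplified system. Andreianov,
Bendahmane, Quarteroni and Ruiz-Baier \cite{ABQR} linearized the elasticity,
truncated the conductivities, and obtained weak solutions. Physiological
ionic models were treated in the same setting in \cite{BMST}. Building on
\cite{BK}, Bendahmane, Karlsen and Mrou\'e \cite{BKM} added channel noise.
They formulate a finite-strain model \cite[Section 1.4]{BKM} and simulate it
in the plane, but their existence theorem again concerns the linearized and
truncated equations.

The nonlinear model presents two difficulties. First, a bound on the elastic
energy gives no pointwise bound on the strain, so the conductivities are
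neither bounded nor uniformly elliptic. Second, the energy is not convex.
The body may buckle and switch between different minimizers arbitrarily
often, and the deformation has no compactness in time. The second difficulty
is common to systems in which finite elasticity drives another evolution. It
is usually met by changing the model, for instance by adding viscosity and
second gradients \cite{MR,ES} or by mollifying the strain in space and time
\cite{DNS}, or by working locally in time \cite{ABD}.

In this paper we construct global solutions of the finite-strain model
itself. To our knowledge this is new even in the absence of noise.

\subsection{Nonlinear elasticity problem}

Let $\cO\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz
domain, and let $\cO_T=(0,T)\times\cO$. We write $\norm{\cdot}_r$ for the
$L^r(\cO)$ norm, $\norm{\cdot}=\norm{\cdot}_2$, $\ip{\cdot}{\cdot}$ for the
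$L^2(\cO)$ pairing, and $\LL=L^2(\cO;\R^d)$. The set $\cA$ of admissible
deformations consists of all $\vphi\in H^1(\cO;\R^d)$ such that
$F=\nabla\vphi$ satisfies $\Cof F\in L^2(\cO)$, $\det F=1$ a.e., and
\begin{equation}\label{eq:CN}
\int_\cO f(\vphi(x))\,dx\le\int_{\R^d}f(y)\,dy
\quad\text{for all } 0\le f\in C_c(\R^d).
\end{equation}
Condition \eqref{eq:CN} is a form of the Ciarlet--Ne\v{c}as condition
\cite{CN}; it excludes interpenetration. The metric
$\norm{\vphi-\vphi'}_{H^1}+\norm{\Cof\nabla\vphi-\Cof\nabla\vphi'}$ makes
$\cA$ a Polish space.

Given an activation $\gamma\in L^2(\cO)$ and a body force (or load)
$g\in\LL$, the energy is
\[
\cE(\gamma,g;\vphi)=\int_\cO\cW(x,\gamma,\nabla\vphi)\,dx
+\frac\alpha2\int_{\partial\cO}\abs{\vphi-\vphi_b}^2\,dS-\ip{g}{\vphi}.
\]
We denote by $\cM(\gamma,g)$ the set of its minimizers over $\cA$. The
formal Euler--Lagrange equations are
\begin{equation}\label{eq:piola}
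-\Div P=g\ \text{ in }\cO,\qquad
Pn=-\alpha(\vphi-\vphi_b)\ \text{ on }\partial\cO,\qquad
P=\partial_F\cW-p\Cof F,
\end{equation}
where $p$ is the pressure. Proposition \ref{prop:pressure} gives a rigorous
version of them.

\subsection{Stochastic electromechanical equations}

Let $v_i,v_e$ be the intra- and extracellular potentials, $v=v_i-v_e$ the
transmembrane potential, and $w$ the gating variable. In the reference
configuration the conductivities are
\[
M_j=F^{-1}K_j(x,F)F^{-T},\qquad j=i,e.
\]
The model reads
\begin{equation}\label{eq:model}
\boxed{\begin{aligned}
&\vphi(t)\in\cM(\gamma(t),g(t)),\qquad F=\nabla\vphi,\\
&dv-\Div(M_i\nabla v_i)\,dt+\Ion(x,v,w,F)\,dt=I_i\,dt+\beta_v(v)\,dW^v,\\
&dv+\Div(M_e\nabla v_e)\,dt+\Ion(x,v,w,F)\,dt=-I_e\,dt+\beta_v(v)\,dW^v,\\
&dw=H(v,w)\,dt+\beta_w(v)\,dW^w,\qquad\partial_t\gamma=G(\gamma,v,w),
\end{aligned}}
\end{equation}
with $M_j\nabla v_j\cdot n=0$ on $\partial\cO$ and $\int_\cO v_e\,dx=0$.
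Here $W^v=(W^v_k)_{k\ge1}$ and $W^w=(W^w_k)_{k\ge1}$ are independent
cylindrical Wiener processes, and $\beta_u\,dW^u=\sum_k\beta_{u,k}\,dW^u_k$.
The nonlinear model of \cite{BKM} has $\vphi_b=0$, $I_i=I_e$, $K_j$ and
$\Ion$ independent of $F$, and $G$ linear in $(\gamma,w)$. Letting $\Ion$
depend on $F$ allows for stretch-activated currents.

\subsection{Problem to be solved and main result}

Our assumptions are as follows.

\medskip\noindent{\bf (A.1)} $\alpha>0$, $\vphi_b\in L^2(\partial\cO;\R^d)$,
and, for $\det F=1$,
\[
\cW(x,\gamma,F)=c_0\bigl(\abs F^2+\abs{\Cof F}^2\bigr)+\cW_0(x,\gamma,F,\Cof F).
\]
Here $c_0>0$, and $\cW_0\ge0$ is measurable in $x$, continuous in the other
arguments, and jointly convex in the last two. Moreover
$\cW(\cdot,0,\mathrm{Id})\in L^1(\cO)$, and for $\det F=1$,
\begin{equation}\label{eq:Wgamma}
\abs{\cW(x,\gamma,F)-\cW(x,\gamma',F)}
\le C\min(1,\abs{\gamma-\gamma'})\,\cW(x,\gamma',F).
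\end{equation}

\noindent{\bf (A.2)} The matrices $K_j(x,F)$ are symmetric, measurable in
$x$, continuous in $F$, bounded, and uniformly positive definite.

\medskip\noindent{\bf (A.3)} $G:\R^3\to\R$ and $H:\R^2\to\R$ are Lipschitz.

\medskip\noindent{\bf (A.4)} $\Ion$ is measurable in $x$, continuous in
$(v,w,F)$, and locally Lipschitz in $(v,w)$ uniformly in $(x,F)$. For some
$c_I>0$,
\[
\abs{\Ion}\le C\bigl(1+\abs v^3+\abs w^{3/2}\bigr),\qquad
v\,\Ion\ge c_Iv^4-C(1+w^2).
\]

\noindent{\bf (A.5)} $I_i,I_e\in L^\infty(\cO_T)$ and
$\int_\cO(I_i+I_e)\,dx=0$. The law $\mu_0$ of the initial data
$(v_0,w_0,\gamma_0)$ has finite second moments on
$L^2(\cO)\times H^1(\cO)\times H^1(\cO)$.

\medskip\noindent{\bf (A.6)} For $u=v,w$, the map
$z\mapsto(\beta_{u,k}(z))_{k\ge1}$ is Lipschitz from $\R$ to $\ell^2$.

\medskip
We call the objects in (A.1) the \emph{mechanical data} and those in
(A.2)--(A.6) the \emph{electrical data}. The FitzHugh--Nagumo kinetics
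satisfy (A.3) and (A.4). The coercivity in (A.1) is what makes $M_j$ and
$M_j^{-1}$ integrable. One part of our result also requires that
\begin{equation}\label{eq:extra}
\begin{gathered}
\text{either $G$ is bounded, or}\\
\abs{\cW(x,\gamma,F)-\cW(x,\gamma',F)}
\le C\abs{\gamma-\gamma'}\,\cW(x,\gamma',F)^{1/2}.
\end{gathered}
\end{equation}

Here are two examples. Let the active strain $F_a(x,\gamma)$ be Lipschitz in
$\gamma$ uniformly in $x$, with $F_a$ and $F_a^{-1}$ bounded and
$\det F_a>0$. Then
\begin{equation}\label{eq:MR}
\cW=\tfrac12\det F_a\,\bigl(\mu\abs{FF_a^{-1}}^2+\mu'\abs{\Cof(FF_a^{-1})}^2\bigr)
\end{equation}
satisfies (A.1) if $\mu,\mu'>0$. For $d=2$ one may take $\mu'=0$, which is
the neo-Hookean law simulated in \cite{BKM}. The second example is the law
of \cite{HO} without its shear coupling term, with an active stress:
\begin{equation}\label{eq:HO}
\cW=ae^{b\abs F^2}+\sum_{s=l,t}a_se^{b_s(\abs{Fd_s}^2-1)_+^2}
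+T_a(\gamma)\abs{Fd_l}^2.
\end{equation}
Here $d_l,d_t$ are unit vector fields, the constants are positive, and
$T_a\ge0$ is bounded and Lipschitz. This energy satisfies (A.1), because the
Hessian of $e^{b\abs F^2}$ is at least $2b(1+b\abs F^2)$. It also satisfies
\eqref{eq:extra}.

The notions of solution are given in Definition \ref{def:sol}. A set is
\emph{residual} if it contains a dense $G_\delta$ set.

\begin{thm}[global existence of solution]\label{thm:main}
Fix $T>0$ and mechanical data satisfying {\rm(A.1)}. There is a set
$\cG\subset L^2(0,T;\LL)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $g\in\cG$ and all electrical data satisfying
{\rm(A.2)--(A.6)}, the system \eqref{eq:model} has a weak martingale
solution on $[0,T]$. Along every solution, almost surely,
$\cM(\gamma(t),g(t))$ is a single point for a.e.\ $t$.
\item[(ii)] $\cG$ is residual in $L^2(0,T;\LL)$, and its continuous elements
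form a residual set in $C([0,T];\LL)$. If $g\in\cG$, then
$g_0+\delta g\in\cG$ for every Lipschitz $g_0:[0,T]\to\LL$ and every
$\delta\ne0$.
\end{enumerate}
Furthermore, let $Z$ be an $\LL$-valued Wiener process with injective trace
class covariance. Almost every path of $Z$ has the following property.
\begin{enumerate}
\item[(iii)] For all data that also satisfy \eqref{eq:extra}, the conclusions
of {\rm(i)} hold for $g=g_0+\delta Z$, for every Lipschitz $g_0$ and every
$\delta\ne0$.
\end{enumerate}
\end{thm}

For the remaining loads there are solutions in which the body is, at each
instant, in a statistical mixture of minimizers.

\begin{thm}[arbitrary loads]\label{thm:relaxed}
Under {\rm(A.1)--(A.6)}, the system \eqref{eq:model} has a relaxed solution
for every $g\in L^2(0,T;\LL)$.
\end{thm}

In the generality of these assumptions, some loads must be excluded from
Theorem \ref{thm:main}.

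\begin{thm}[nonexistence]\label{thm:non}
Let $\cO$ be the unit disc. There are data satisfying {\rm(A.1)--(A.6)} and
\eqref{eq:extra}, with $\cW$ and $\Ion$ frame indifferent, for which
\eqref{eq:model} with $g=0$ has no weak martingale solution on any interval
$[0,T]$.
\end{thm}

In this example, an arbitrarily small Brownian load restores existence.

\begin{rem}
We do not prove that the evolution is unique. We do not cover the case
$d=3$, $\mu'=0$ of \eqref{eq:MR}. There the energy no longer ensures that
the current $M_j\nabla v_j$ is integrable, and the static problem has known
compactness failures \cite{BHMR}. Finally, the example in Theorem
\ref{thm:non} uses a stretch-activated current and a function $G$ that
depends on $v$. We do not know whether exceptional loads exist for the
narrower kinetics of \cite{BKM}.
\end{rem}

Let us describe the main idea and its sources. For a \emph{fixed}
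activation, uniqueness of the minimizer for a generic load is a classical
principle \cite{EL}. This is not enough here, because $\gamma(t)$ depends on
the load and may be driven into the exceptional set and remain there, as in
a sliding mode \cite{Fil}. We cover the exceptional set by countably many
pieces on which the load obeys a cone condition, in the manner of
Zaj\'\i\v{c}ek's theorem on convex functions \cite{Zaj}. A load that
fluctuates faster than $\gamma$ can respond spends no time in any such
piece. The use of fluctuations is related to dither in control theory
\cite{ZS} and to regularization by irregular paths \cite{CG}. The stochastic
compactness argument follows \cite{BK,BKM}, with changes needed for
conductivities that are only integrable.

The paper is organized as follows. Section \ref{sec:sol} defines solutions,
and Section \ref{sec:min} treats the static problem. Sections
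\ref{sec:approx}--\ref{sec:tight} construct approximate solutions, estimate
them, and establish tightness. Theorem \ref{thm:relaxed} is proved in
Section \ref{sec:relaxed}, Theorem \ref{thm:main} in Section
\ref{sec:original}, and Theorem \ref{thm:non} in Section \ref{sec:non}.

\section{Notion of solution}\label{sec:sol}

We fix Borel representatives of $g,I_i,I_e$. A \emph{state} is a point
$\xi=(\vphi,v_i,v_e)$ of the Polish space
$\cX=\cA\times L^1(\cO)\times L^1(\cO)$. If $v_i,v_e\in W^{1,1}(\cO)$, we
define the potential gradients in the deformed body, the currents and the
dissipation by
\[
E_j=F^{-T}\nabla v_j,\qquad J_j=M_j\nabla v_j,\qquad
\cD(\xi)=\sum_{j=i,e}\int_\cO K_j(x,F)E_j\cdot E_j\,dx.
\]
Otherwise we set $\cD(\xi)=\infty$. Since $\nabla v_j=F^TE_j$ and
$J_j=(\Cof F)^TK_jE_j$,
\begin{equation}\label{eq:L1}
\norm{\nabla v_j}_1\le C\norm F\,\cD(\xi)^{1/2},\qquad
\norm{J_j}_1\le C\norm{\Cof F}\,\cD(\xi)^{1/2}.
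\end{equation}

\begin{lem}\label{lem:closure}
The functional $\cD$ is lower semicontinuous on $\cX$. If $\xi^n\to\xi$ in
$\cX$ and $\cD(\xi^n)$ is bounded, then $J_j(\xi^n)\weak J_j(\xi)$ in
$L^1(\cO)$.
\end{lem}

\begin{proof}
Let $\xi^n\to\xi$ with $\cD(\xi^n)$ bounded, and let $\tilde E_j$ be the
weak $L^2$ limit of a subsequence of $E_j^n$. Since $F^n\to F$ in $L^2$, we
have $\nabla v_j^n=(F^n)^TE_j^n\weak F^T\tilde E_j$ in $L^1$. Hence
$v_j\in W^{1,1}$ and $\tilde E_j=E_j$. Next, $K_j(\cdot,F^n)\to K_j(\cdot,F)$
boundedly and in measure, so
$K_j(\cdot,F^n)^\theta E_j^n\weak K_j(\cdot,F)^\theta E_j$ in $L^2$ for
$\theta=\frac12,1$. Both claims follow, the second because
$\Cof F^n\to\Cof F$ in $L^2$.
\end{proof}

Let $\Sigma(t,\gamma,v)$ be the set of states such that $\cD(\xi)<\infty$,
$\vphi\in\cM(\gamma,g(t))$, $v_i-v_e=v$, $\int_\cO v_e\,dx=0$, and
\begin{equation}\label{eq:elliptic}
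\int_\cO(J_i+J_e)\cdot\nabla\psi\,dx=\ip{I_i(t)+I_e(t)}{\psi}
\end{equation}
for all $\psi\in C^1(\R^d)$. Equation \eqref{eq:elliptic} is the difference
of the two bidomain equations. We also set
\begin{align*}
b_\psi(t,v,w,\xi)&=-\int_\cO J_i\cdot\nabla\psi\,dx
+\ip{I_i(t)-\Ion(\cdot,v,w,F)}{\psi},\\
\cR(t,v,w,\xi)&=\cD(\xi)+\ip{\Ion(\cdot,v,w,F)}{v}
-\ip{I_i(t)}{v_i}-\ip{I_e(t)}{v_e}.
\end{align*}

\begin{defi}[relaxed and weak martingale solutions]\label{def:sol}
A \emph{relaxed solution} of \eqref{eq:model} consists of a stochastic basis
$(\Omega,\mathcal F,\{\mathcal F_t\},P,W^v,W^w)$ and processes
$v,w,\gamma,\nu$ such that:
\begin{enumerate}
\item $v,w,\gamma$ are predictable with values in $L^2(\cO)$. The paths of
$v$ are weakly continuous and those of $w,\gamma$ are continuous. The law of
$(v,w,\gamma)(0)$ is $\mu_0$.
\item $\nu$ is predictable with values in the probability measures on $\cX$,
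and $\nu_t$ is carried by $\Sigma(t,\gamma(t),v(t))$, $P\otimes dt$-a.e.
\item $\displaystyle\E\Bigl[\sup_t\bigl(\norm v^2+\norm w^2\bigr)
+\int_0^T\Bigl(\norm v_4^4+\int_\cX\cD\,d\nu_t\Bigr)dt\Bigr]<\infty$.
\item The equations for $w$ and $\gamma$ hold in $L^2(\cO)$ in integrated
form. For every $\psi\in C^1(\R^d)$, almost surely, for all $t$,
\begin{equation}\label{eq:weak}
\begin{split}
\ip{v(t)}{\psi}=\ip{v(0)}{\psi}
&+\int_0^t\!\!\int_\cX b_\psi(s,v,w,\xi)\,d\nu_s(\xi)\,ds\\
&+\sum_k\int_0^t\ip{\beta_{v,k}(v)}{\psi}\,dW^v_k.
\end{split}
\end{equation}
\item For all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\begin{split}
&\E\Bigl[\norm{v(t)}^2+2\int_0^t\!\!\int_\cX\cR(s,v,w,\xi)\,d\nu_s(\xi)\,ds\Bigr]\\
&\qquad\le\E\Bigl[\norm{v(0)}^2+\sum_k\int_0^t\norm{\beta_{v,k}(v)}^2ds\Bigr].
\end{split}
\end{equation}
\end{enumerate}
It is a \emph{weak martingale solution} if $\nu_t$ is the Dirac mass at a
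predictable process $(\vphi(t),v_i(t),v_e(t))$.
\end{defi}

For a weak martingale solution, \eqref{eq:elliptic} and \eqref{eq:weak} are
the usual weak forms of the bidomain equations with no-flux boundary
conditions.

\section{Energy minimizers}\label{sec:min}

\begin{lem}\label{lem:min}
For $\gamma\in L^2(\cO)$ and $g\in\LL$, the set $\cM(\gamma,g)$ is nonempty,
and its elements satisfy
\begin{equation}\label{eq:minbound}
\norm\vphi_{H^1}^2+\norm{\Cof\nabla\vphi}^2
+\int_\cO\cW(x,\gamma,\nabla\vphi)\,dx\le C(1+\norm g^2).
\end{equation}
Suppose $\gamma_n\to\gamma$ in $L^2(\cO)$, $g_n\weak g$ in $\LL$, and
$\vphi_n\in\cM(\gamma_n,g_n)$. Then, along a subsequence, $\vphi_n$ converges
in $\cA$ to some $\vphi\in\cM(\gamma,g)$, and
$\cW(\cdot,\gamma_n,\nabla\vphi_n)\to\cW(\cdot,\gamma,\nabla\vphi)$ in
$L^1(\cO)$.
\end{lem}

\begin{proof}
By \eqref{eq:Wgamma}, the densities $\cW(x,\gamma,F)$ for different $\gamma$
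are comparable within a fixed factor. Friedrichs' inequality therefore gives
\eqref{eq:minbound} for any $\vphi$ whose energy does not exceed that of the
identity map.

Take $\vphi_n$ as in the statement. Along a subsequence,
$\vphi_n\weak\vphi$ in $H^1$, and the convergence is strong in $L^2(\cO)$
and $L^2(\partial\cO)$. Since $\nabla\vphi_n$ and $\Cof\nabla\vphi_n$ are
bounded in $L^2$, the weak continuity of minors \cite{Ball77} gives
$\Cof\nabla\vphi_n\weak\Cof\nabla\vphi$ in $L^2$ and $\det\nabla\vphi=1$.
Condition \eqref{eq:CN} passes to the limit, so $\vphi\in\cA$. The integrals
of $\abs F^2$ and $\abs{\Cof F}^2$ are lower semicontinuous along the
sequence, and so is that of $\cW_0$, by Ioffe's theorem \cite{Iof}. Applied
to a minimizing sequence, the same reasoning shows that
$\cM(\gamma,g)\ne\emptyset$.

For $\vphi'\in\cA$ of finite energy, dominated convergence yields
\[
\cE(\gamma,g;\vphi)\le\liminf\cE(\gamma_n,g_n;\vphi_n)
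\le\limsup\cE(\gamma_n,g_n;\vphi_n)\le\cE(\gamma,g;\vphi').
\]
Thus $\vphi\in\cM(\gamma,g)$, and the choice $\vphi'=\vphi$ shows that the
energies converge. Each of the three lower semicontinuous terms must then
converge. The $L^2$ norms of $\nabla\vphi_n$ and $\Cof\nabla\vphi_n$
converge, so $\vphi_n\to\vphi$ in $\cA$. Finally, the energy densities are
nonnegative and converge in measure, and their integrals converge. Hence
they converge in $L^1$.
\end{proof}

In particular, $\cM$ is upper semicontinuous with nonempty compact values.
By the Kuratowski--Ryll-Nardzewski theorem it has a Borel selection
$\mathfrak s:L^2(\cO)\times\LL\to\cA$.

The next result recovers the pressure. It adapts the outer variations of
Ball \cite{Ball02} to the constraint $\det F=1$.

\begin{prop}\label{prop:pressure}
Suppose also that $\cW(x,\gamma,\cdot)$ is $C^1$ near $\{\det F=1\}$ and that
$\tau=\partial_F\cW\,F^T$ satisfies $\abs\tau\le C\cW$ on this set. Let
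$\vphi\in\cM(\gamma,g)$, and let $S$ be the support of the image of Lebesgue
measure under $\vphi$. There is a distribution $p$ on $\R^d$, supported in
$S$, such that for all $\eta\in C_c^\infty(\R^d;\R^d)$,
\begin{equation}\label{eq:cauchy}
\int_\cO\tau:(\nabla\eta)(\vphi)\,dx
+\alpha\int_{\partial\cO}(\vphi-\vphi_b)\cdot\eta(\vphi)\,dS
-\ip{g}{\eta(\vphi)}=p(\Div\eta).
\end{equation}
\end{prop}

\begin{proof}
Denote the left-hand side by $\ell(\eta)$. Suppose first that the support of
$\Div\eta$ does not meet $S$, and let $\Psi_s$ be the flow of $\eta$. For
small $\abs s$ we have $\det\nabla\Psi_s=1$ on $S$. Hence
$\vphi_s=\Psi_s\circ\vphi$ is incompressible and satisfies \eqref{eq:CN}, so
$\vphi_s\in\cA$. Moreover,
\[
\frac d{ds}\cW(x,\gamma,\nabla\vphi_s)
=\tau(x,\gamma,\nabla\vphi_s):(\nabla\eta)(\vphi_s).
\]
By Gr\"onwall's inequality, this is bounded by $C\cW(x,\gamma,\nabla\vphi)$.
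We may therefore differentiate the energy at $s=0$, which gives
$\ell(\eta)=0$.

In particular, $\ell$ vanishes on divergence-free fields, and de Rham's
theorem provides $p$ with $\ell(\eta)=p(\Div\eta)$. Every
$f\in C_c^\infty(\R^d\setminus S)$ with zero integral is the divergence of a
test field, so $p(f)=0$. Thus $p$ equals a single constant outside $S$, and
we subtract it.
\end{proof}

The proposition applies to \eqref{eq:MR}. Identity \eqref{eq:cauchy} is the
spatial form of \eqref{eq:piola}, to which it reduces when $\vphi$ is a
smooth embedding and $p$ is smooth on $S$. It does not apply to
\eqref{eq:HO}, for which we understand equilibrium as energy minimality.

\section{Approximate solutions}\label{sec:approx}

Let $\{e_l\}_{l\ge1}$ be an orthonormal basis of $L^2(\cO)$ whose linear span
is the space of polynomials, with $e_1$ constant. Let
$V_n=\operatorname{span}\{e_1,\dots,e_n\}$, with orthogonal projection
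$\Pi_n$.

For $\vphi\in\cA$, the form
$\int_\cO(M_i+M_e)\nabla\psi\cdot\nabla\psi'\,dx$ is finite on $V_n$ and
positive definite modulo constants. Hence, for each $t$ and $v\in V_n$,
there is a unique $v_e\in V_n$ of mean zero such that the state
\[
\Xi_n(t,\vphi,v)=(\vphi,v+v_e,v_e)
\]
satisfies \eqref{eq:elliptic} for all $\psi\in V_n$. This state is Borel in
$(t,\vphi,v)$ and affine in $v$. Taking $\psi=v_e$ gives
\begin{equation}\label{eq:identity}
\int_\cO J_i\cdot\nabla v\,dx=\cD-\ip{I_i+I_e}{v_e},
\qquad\text{that is,}\qquad b_v=-\cR.
\end{equation}
If $\vphi\in\cM(\gamma,g(t))$ for some $\gamma$, then \eqref{eq:L1},
\eqref{eq:minbound} and Poincar\'e's inequality yield
\begin{equation}\label{eq:state}
\norm{v_e}_{W^{1,1}}+\norm{\nabla v_i}_1+\norm{J_i}_1
\le C(1+\norm{g(t)})\,\cD^{1/2}.
\end{equation}
Together with (A.4) and Young's inequality, this gives
\begin{equation}\label{eq:coercive}
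\cR\ge\tfrac12\cD+\tfrac12c_I\norm v_4^4-C\bigl(1+\norm{g(t)}^2+\norm w^2\bigr).
\end{equation}

Fix a stochastic basis and $\mathcal F_0$-measurable initial data with law
$\mu_0$. We seek $v^n,w^n$ with values in $V_n$ and $\gamma^n$ with values
in $L^2(\cO)$, starting from $\Pi_nv_0,\Pi_nw_0,\gamma_0$, such that
\begin{equation}\label{eq:galerkin}
\begin{aligned}
&\vphi^n(t)=\mathfrak s\bigl(\gamma^n((t-\tfrac1n)_+),g(t)\bigr),\qquad
\xi^n(t)=\Xi_n(t,\vphi^n(t),v^n(t)),\\
&d\ip{v^n}{\psi}=b_\psi(t,v^n,w^n,\xi^n)\,dt
+\sum_{k\le n}\ip{\beta_{v,k}(v^n)}{\psi}\,dW^v_k,\qquad\psi\in V_n,\\
&dw^n=\Pi_nH(v^n,w^n)\,dt+\sum_{k\le n}\Pi_n\beta_{w,k}(v^n)\,dW^w_k,\qquad
\partial_t\gamma^n=G(\gamma^n,v^n,w^n).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:galerkin}
The system \eqref{eq:galerkin} has a pathwise unique solution on $[0,T]$.
\end{lem}

\begin{proof}
We proceed in steps of length $1/n$. On each step $\vphi^n$ is already known
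and progressively measurable, so $(v^n,w^n)$ solves a finite-dimensional SDE
with random coefficients. By \eqref{eq:identity} and \eqref{eq:state},
$\cD^{1/2}\le C(1+\norm{g(t)})(1+\norm{\nabla v}_\infty)$. The part of the
drift containing $J_i$ is thus affine in $v$, with coefficients bounded by
$C_n(1+\norm{g(t)}^2)\in L^1(0,T)$. The remaining coefficients are locally
Lipschitz. By \eqref{eq:identity} and \eqref{eq:coercive}, the inner product
of the drift with $(v,w)$ is at most
$C(1+\norm{g(t)}^2+\norm v^2+\norm w^2)$, and the noise coefficients grow at
most linearly. These local Lipschitz and coercivity bounds give a unique
global solution \cite[Theorem 3.1.1]{PR}. Then $\gamma^n$ solves a Lipschitz
ODE in $L^2(\cO)$.
\end{proof}

\section{A priori estimates}

We measure fractional regularity by
\[
[f]^2=\int_\cO\!\int_\cO\frac{\abs{f(x)-f(y)}^2}{\abs{x-y}^{d+1/3}}\,dx\,dy,
\qquad\norm f_{H^{1/6}}^2=\norm f^2+[f]^2.
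\]
The integrand equals
\[
\Bigl(\frac{\abs{f(x)-f(y)}}{\abs{x-y}^{d+3/4}}\Bigr)^{2/3}
\Bigl(\frac{\abs{f(x)-f(y)}^4}{\abs{x-y}^{d-1/2}}\Bigr)^{1/3}.
\]
H\"older's inequality and the embedding $W^{1,1}\subset W^{3/4,1}$ therefore
give
\begin{equation}\label{eq:interp}
\norm f_{H^{1/6}}^2\le C\norm f_{W^{1,1}}^{2/3}\norm f_4^{4/3}
\le C\bigl(\norm f_{W^{1,1}}+\norm f_4^4\bigr).
\end{equation}

\begin{lem}\label{lem:apriori}
There is a constant $C$, independent of $n$, such that
\begin{gather}
\E\Bigl[\sup_t\bigl(\norm{v^n}^2+\norm{w^n}^2\bigr)
+\int_0^T\bigl(\cD(\xi^n)+\norm{v^n}_4^4\bigr)dt\Bigr]\le C,\label{eq:est1}\\
\E\int_0^T\bigl(\norm{v_i^n}_{W^{1,1}}+\norm{v_e^n}_{W^{1,1}}
+\norm{v^n}_{H^{1/6}}^2\bigr)dt\le C.\label{eq:est2}
\end{gather}
Moreover, \eqref{eq:energy} holds for $v^n,w^n$ and
$\nu_t=\delta_{\xi^n(t)}$.
\end{lem}

\begin{proof}
Let $Y=\norm{v^n}^2+\norm{w^n}^2$. It\^o's formula, \eqref{eq:identity} and
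\eqref{eq:coercive} give
\[
Y(t)+\int_0^t\bigl(\cD(\xi^n)+c_I\norm{v^n}_4^4\bigr)ds
\le Y(0)+C\int_0^t\bigl(1+\norm g^2+Y\bigr)ds+N(t),
\]
where $N$ is a local martingale with quadratic variation at most
$C\int_0^tY(1+Y)\,ds$. We stop when $Y$ reaches a given level. The
Burkholder--Davis--Gundy (BDG) inequality then bounds
$\E\sup_{s\le t}\abs N$ by $\frac12\E\sup_{s\le t}Y+C\,\E\int_0^t(1+Y)\,ds$.
Gr\"onwall's inequality and removal of the stopping time yield
\eqref{eq:est1}.

Estimate \eqref{eq:est2} follows from \eqref{eq:state}, the Cauchy--Schwarz
inequality and \eqref{eq:interp}. By \eqref{eq:est1} and BDG, the stochastic
integral in It\^o's formula for $\norm{v^n}^2$ is a martingale. Taking
expectations gives \eqref{eq:energy}.
\end{proof}

\section{Tightness and a.s.\ representations}\label{sec:tight}

Let $X$ be the completion of $L^2(\cO)$ in the norm
\[
\norm f_X^2=\sum_{l\ge1}2^{-l}\norm{e_l}_{W^{1,\infty}}^{-2}\ip{f}{e_l}^2.
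\]
The embedding $L^2(\cO)\subset X$ is compact.

\begin{lem}\label{lem:tight}
The laws of $v^n$ are tight on $C([0,T];X)\cap L^2(\cO_T)$.
\end{lem}

\begin{proof}
Write $v^n=\Pi_nv_0+A^n+N^n_v$, where $A^n$ is the drift and $N^n_v$ the
stochastic integral. By \eqref{eq:state} and (A.4),
\begin{equation}\label{eq:bbound}
\abs{b_\psi(t,v^n,w^n,\xi^n)}\le C\norm\psi_{W^{1,\infty}}
\Bigl((1+\norm g)\cD(\xi^n)^{1/2}+1+\norm{v^n}_4^3+\norm{w^n}^{3/2}\Bigr).
\end{equation}
H\"older's inequality and \eqref{eq:est1} give
\[
\norm{A^n(t)-A^n(s)}_X\le\Lambda_n\Bigl[\Bigl(\int_s^t(1+\norm g^2)\,dr\Bigr)^{1/2}
+\abs{t-s}^{1/4}\Bigr],\qquad\sup_n\E\Lambda_n<\infty.
\]
Let $\tau$ be the first time at which $\norm{v^n}\ge R$. Then
$P(\tau\le T)\le CR^{-2}$, and BDG gives
$\E\norm{N^n_v(t\wedge\tau)-N^n_v(s\wedge\tau)}^4\le C_R\abs{t-s}^2$. By
Kolmogorov's criterion, $N^n_v$ is bounded in probability in
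$C^{1/8}([0,T];L^2(\cO))$.

Consequently, outside an event of arbitrarily small probability, $v^n$ lies
in a fixed set that is equicontinuous in $X$ and bounded in both
$L^\infty(0,T;L^2)$ and $L^2(0,T;H^{1/6})$. Such a set is relatively compact
in $C([0,T];X)$ by the Arzel\`a--Ascoli theorem. It is relatively compact in
$L^2(\cO_T)$ by Ehrling's inequality
$\norm f\le\delta\norm f_{H^{1/6}}+C_\delta\norm f_X$.
\end{proof}

We apply the theorems of Prokhorov and Skorokhod to $v^n$, the Wiener
processes and the initial data. As usual, the Wiener processes take values
in an auxiliary Hilbert space $\mathbb U_0$ \cite{DZ}. Passing to a
subsequence and a new probability space, and keeping the notation, we obtain
almost surely
\begin{gather*}
v^n\to v\ \text{ in }C([0,T];X)\cap L^2(\cO_T),\\
(W^{v,n},W^{w,n})\to(W^v,W^w)\ \text{ in }C([0,T];\mathbb U_0^2),\\
(v_0^n,w_0^n,\gamma_0^n)\to(v_0,w_0,\gamma_0)\ \text{ in }L^2\times H^1\times H^1.
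\end{gather*}
By pathwise uniqueness, the solution of \eqref{eq:galerkin} is a measurable
function of the data and the noise. Hence the new $v^n$ is the first
component of the solution of \eqref{eq:galerkin} with the new data and
noise. We define $w^n,\gamma^n,\xi^n$ accordingly, and Lemma
\ref{lem:apriori} remains valid.

Let $\{\mathcal F_t\}$ be the augmented filtration generated by $v,W^v,W^w$
and the initial data. Independence of future Wiener increments from the past
is preserved in the limit, so $W^v,W^w$ are Wiener processes for this
filtration. By Fatou's lemma, $v$ inherits the bounds in \eqref{eq:est1}. It
is thus weakly continuous in $L^2(\cO)$ and predictable, with $v(0)=v_0$.
Let $w,\gamma$ be the unique solutions of the last two equations of
\eqref{eq:model} with this $v$ and with data $w_0,\gamma_0$. They are
continuous and adapted, and $\E\sup_t\norm w^2<\infty$.

We use \cite[Lemma 2.1]{DGT}. It states that if Wiener processes converge in
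probability in $C([0,T];\mathbb U_0)$, and predictable integrands converge
in probability in $L^2(0,T)$ with respect to the Hilbert--Schmidt norm, then
the stochastic integrals converge in probability in $L^2(0,T)$. By (A.6),
this applies to both stochastic integrals in \eqref{eq:galerkin}.

\begin{lem}\label{lem:strong}
We have $v^n\to v$ in $L^3(\Omega\times\cO_T)$, $w^n\to w$ in
$L^2(\Omega\times\cO_T)$, and $\gamma^n\to\gamma$ in $C([0,T];L^2(\cO))$ in
probability.
\end{lem}

\begin{proof}
The first claim follows from convergence in measure and the $L^4$ bound.
Subtracting the equations for $w^n$ and $w$ gives
\[
\norm{w^n(t)-w(t)}\le C\int_0^t\norm{w^n-w}\,ds+r_n(t),
\]
where $r_n\to0$ in $L^2(0,T)$ in probability. By Gr\"onwall's inequality,
$w^n\to w$ in $L^2(\cO_T)$ in probability. The claim for $\gamma^n$ follows
in the same way. If $N^n_w$ is the stochastic integral in the equation for
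$w^n$, then
\[
\norm{w^n}_{L^2(\cO_T)}\le C\Bigl(1+\norm{w_0^n}+\norm{v^n}_{L^2(\cO_T)}
+\sup_t\norm{N^n_w}\Bigr).
\]
The last two terms are bounded in $L^4(\Omega)$, by \eqref{eq:est1} and BDG,
and the law of $w_0^n$ is fixed. Thus $\norm{w^n}_{L^2(\cO_T)}^2$ is
uniformly integrable, which completes the proof.
\end{proof}

After passing to a further subsequence, for a.e.\ $(\omega,t)$,
\begin{equation}\label{eq:ae}
v^n(t)\to v(t)\ \text{in }L^3,\qquad w^n(t)\to w(t)\ \text{in }L^2,\qquad
\gamma^n((t-\tfrac1n)_+)\to\gamma(t)\ \text{in }L^2.
\end{equation}

\section{Solution to relaxed model}\label{sec:relaxed}

We recall the basic theorem on Young measures \cite{CRV}. Let $\zeta^n$ be
measurable maps from a finite measure space $\Theta$ to a Polish space
$\cY$, with tight laws. Along a subsequence, there is a measurable family of
probability measures $\hat\nu_\theta$ on $\cY$ with the following
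properties, in which $z^n\to z$ is any a.e.\ convergent sequence of maps into
another Polish space and $f(\theta,z,\zeta)$ is jointly measurable.
\begin{enumerate}
\item[(Y1)] For a.e.\ $\theta$, $\hat\nu_\theta$ is carried by the cluster
points of $\zeta^n(\theta)$.
\item[(Y2)] If $f\ge0$ is lower semicontinuous in $(z,\zeta)$, then
\[
\int_\Theta\int_\cY f(\theta,z(\theta),\zeta)\,d\hat\nu_\theta(\zeta)\,d\theta
\le\liminf\int_\Theta f(\theta,z^n,\zeta^n)\,d\theta.
\]
\item[(Y3)] If $f$ is continuous in $(z,\zeta)$ and $f(\theta,z^n,\zeta^n)$
is uniformly integrable, then this sequence converges weakly in
$L^1(\Theta)$ to $\int_\cY f(\theta,z(\theta),\zeta)\,d\hat\nu_\theta(\zeta)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:relaxed}]
\emph{Step 1: the Young measure.} Take $\Theta=\Omega\times[0,T]$ and
\[
\cY=\{(\xi,r)\in\cX\times[0,\infty):\cD(\xi)\le r\},\qquad
\zeta^n=(\xi^n,\cD(\xi^n)).
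\]
By Lemma \ref{lem:closure}, $\cY$ is closed, hence Polish, and
$\int_\cO J_j\cdot\nabla\psi\,dx$ is continuous on $\cY$.

The pairs $(\gamma^n((t-\frac1n)_+),g(t))$ converge a.e.\ on $\Theta$, so
their laws are tight. By Lemma \ref{lem:min}, $\cM$ maps compact sets to
compact sets, so the laws of $\vphi^n$ are tight on $\cA$. The other
components of $\zeta^n$ are tight by Lemma \ref{lem:apriori} and the
compactness of $W^{1,1}\subset L^1$. Let $\hat\nu$ be a Young measure of
$\zeta^n$, and let $\nu$ be its marginal on $\cX$.

Let $(\xi,r)$ be a cluster point of $\zeta^n(\omega,t)$, at a point where
\eqref{eq:ae} holds. Lemma \ref{lem:min} gives
$\vphi\in\cM(\gamma(t),g(t))$. Clearly $v_i-v_e=v(t)$ and
$\int_\cO v_e\,dx=0$. Equation \eqref{eq:elliptic} holds for polynomials, by
Lemma \ref{lem:closure}, and then for all $\psi\in C^1(\R^d)$ by density. By
(Y1), $\nu_t$ is carried by $\Sigma(t,\gamma(t),v(t))$. By (Y2),
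$\E\int_0^T\!\int\cD\,d\nu_t\,dt<\infty$.

\emph{Step 2: the equation.} Let $\psi$ be a polynomial. By (A.4), $b_\psi$
is continuous in $(v,w,\zeta)\in L^3\times L^2\times\cY$. By
\eqref{eq:bbound} and \eqref{eq:est1}, the sequence
$b_\psi(t,v^n,w^n,\xi^n)$ is uniformly integrable on $\Theta$. Indeed, its
first term is bounded by a fixed $L^2(\Theta)$ function times a sequence
bounded in $L^2(\Theta)$, and the others are bounded in $L^{4/3}(\Theta)$.
By (Y3), the sequence converges weakly in $L^1(\Theta)$ to
\[
\bar b_\psi(t)=\int_\cX b_\psi(t,v,w,\xi)\,d\nu_t(\xi).
\]
The time primitives also converge weakly in $L^1(\Theta)$. All other terms
in the integrated equation for $\ip{v^n}{\psi}$ converge in measure on
$\Theta$. A weak limit and a limit in measure must agree, so \eqref{eq:weak}
holds a.e.\ on $\Theta$. It extends to all $t$ by continuity, and to all
$\psi\in C^1(\R^d)$ by density.

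\emph{Step 3: the energy inequality.} Fix $t$. Since $v^n(t)\to v(t)$ in
$X$, Fatou's lemma gives $\E\norm{v(t)}^2\le\liminf\E\norm{v^n(t)}^2$. For
large $C$, the function
\[
r+\ip{\Ion(\cdot,v,w,F)}{v}+C(1+\norm w^2)
\]
is nonnegative and lower semicontinuous on $L^3\times L^2\times\cY$, by
(A.4) and Fatou's lemma. We apply (Y2) to it on $\Omega\times[0,t]$, and use
$r\ge\cD$. The added term $C(1+\norm{w^n}^2)$ and the right-hand side of the
approximate energy inequality converge, by Lemma \ref{lem:strong}. The terms
$\ip{I_j}{v_j^n}$ are uniformly integrable by \eqref{eq:state}, so (Y3)
applies to them. This proves \eqref{eq:energy}.

\emph{Step 4: predictability.} Let $\cP$ be the predictable $\sigma$-algebra.
We disintegrate the restriction of $P\otimes dt\otimes\nu_t$ to
$\cP\otimes\mathcal B(\cX)$ and obtain a predictable kernel $\nu^*$. It gives
the same total integral as $\nu$ to every
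$\cP\otimes\mathcal B(\cX)$-measurable function that is nonnegative or
integrable. Since $v,w,\gamma$ are predictable, conditions (2), (3) and (5)
of Definition \ref{def:sol} hold for $\nu^*$. Moreover,
$\int b_\psi\,d\nu^*$ is the conditional expectation of $\bar b_\psi$ given
$\cP$. By \eqref{eq:weak}, the primitive of $\bar b_\psi$ is continuous and
adapted. Thus $\bar b_\psi$, as the a.e.\ limit of backward difference
quotients, agrees a.e.\ with a predictable process. Hence
$\int b_\psi\,d\nu^*=\bar b_\psi$ a.e., and \eqref{eq:weak} holds for $\nu^*$.
\end{proof}

\section{Solution to original model}\label{sec:original}

We now show that, for suitable loads, every relaxed solution has a single
deformation at almost every time. The first two lemmas limit the speed at
which the activation can change the energy.

\begin{lem}\label{lem:gamma}
In every relaxed solution, almost surely, $\gamma$ is Lipschitz from $[0,T]$
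to $L^2(\cO)$ and bounded in $H^{1/6}(\cO)$.
\end{lem}

\begin{proof}
The first claim follows from (A.3), since the paths of $v,w$ are bounded in
$L^2$. By \eqref{eq:L1} and \eqref{eq:minbound},
$\norm{\nabla v(t)}_1\le C(1+\norm{g(t)})\int\cD^{1/2}d\nu_t$. Hence
\eqref{eq:interp} gives $\E\int_0^T[v]^2dt<\infty$.

Define $[\,\cdot\,]_m$ like $[\,\cdot\,]$, but with the kernel truncated at
height $m$. This is a continuous Hilbertian seminorm on $L^2(\cO)$. By
(A.3), (A.6) and the It\^o isometry,
\[
\E[w(t)]_m^2\le C\,\E[w(0)]^2+C\int_0^t\E\bigl([v]^2+[w]_m^2\bigr)ds,
\]
with $C$ independent of $m$. Gr\"onwall's inequality and monotone
convergence give $\sup_t\E[w(t)]^2<\infty$. The same argument, applied
pathwise, gives
$\sup_t[\gamma(t)]\le C[\gamma(0)]+C\int_0^T([v]+[w])\,dt<\infty$.
\end{proof}

By a \emph{modulus} we mean a nondecreasing function
$\varrho:[0,\infty)\to[0,\infty)$ with $\varrho(0+)=0$ and $\varrho(r)\ge r$.
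We call a curve $\gamma:[0,T]\to L^2(\cO)$ \emph{$\varrho$-regular} if for
every $R$ there is $L$ such that
\begin{equation}\label{eq:regular}
\Bigl|\int_\cO\bigl(\cW(x,\gamma(s),\nabla\vphi)
-\cW(x,\gamma(t),\nabla\vphi)\bigr)dx\Bigr|\le L\varrho(\abs{t-s})
\end{equation}
whenever $s,t\in[0,T]$, $\norm{g'}\le R$ and $\vphi\in\cM(\gamma(t),g')$.

\begin{lem}\label{lem:modulus}
There is a modulus $\varrho_*$, depending only on the mechanical data, such
that in every relaxed solution $\gamma$ is a.s.\ $\varrho_*$-regular. Under
\eqref{eq:extra}, $\gamma$ is a.s.\ $\varrho$-regular with $\varrho(r)=r$.
\end{lem}

\begin{proof}
For $R\in\N$, let $\mathcal K_R$ be the set of densities
$\cW(\cdot,\gamma',\nabla\vphi)$ with $\norm{\gamma'}_{H^{1/6}}\le R$,
$\norm{g'}\le R$ and $\vphi\in\cM(\gamma',g')$. By Lemma \ref{lem:min} and
the compactness of $H^{1/6}\subset L^2$, this set is compact in $L^1(\cO)$,
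hence equi-integrable. Therefore
\[
\varrho_R(r)=\sup\Bigl\{\int_\cO\min(1,\abs f)\,u\,dx:\
u\in\mathcal K_R,\ \norm f\le r\Bigr\}
\]
is bounded and tends to $0$ as $r\downarrow0$. Also
$\varrho_R(\Lambda r)\le\Lambda\varrho_R(r)$ for $\Lambda\ge1$. Set
\[
\varrho_*(r)=r+\sum_{R\ge1}2^{-R}\,\frac{\varrho_R(r)}{1+\sup\varrho_R}.
\]
Consider a path as in Lemma \ref{lem:gamma}, with Lipschitz constant
$\Lambda\ge1$, and let $R$ exceed its $H^{1/6}$ bound. By \eqref{eq:Wgamma},
the left-hand side of \eqref{eq:regular} is at most
$C\Lambda\varrho_R(\abs{t-s})\le L\varrho_*(\abs{t-s})$.

If $G$ is bounded, then $\norm{\gamma(t)-\gamma(s)}_\infty\le C\abs{t-s}$,
and we use \eqref{eq:Wgamma} and \eqref{eq:minbound}. In the other case of
\eqref{eq:extra}, we use the Cauchy--Schwarz inequality and
\eqref{eq:minbound}.
\end{proof}

\begin{defi}[rough load]\label{def:rough}
A load $g\in L^2(0,T;\LL)$ is \emph{$\varrho$-rough} if the following holds
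for every unit vector $e\in\LL$ and every $L>0$. Any set $A\subset[0,T]$
such that
\begin{equation}\label{eq:cone}
\abs{\ip{g(t)-g(s)}{e}}\le\tfrac12\norm{g(t)-g(s)}+L\varrho(\abs{t-s})
\quad\text{for all }s,t\in A
\end{equation}
is a Lebesgue null set.
\end{defi}

This property involves only $g$ and $\varrho$. The next proposition is the
central step of the paper.

\begin{prop}\label{prop:unique}
If $g$ is $\varrho$-rough and $\gamma$ is any $\varrho$-regular curve, then
$\cM(\gamma(t),g(t))$ is a single point for a.e.\ $t$.
\end{prop}

\begin{proof}
At each time $t$ with more than one minimizer, choose two distinct ones,
$\vphi_t^+$ and $\vphi_t^-$. For $R\in\N$ and distinct points $a^+,a^-$ of a
countable dense subset of $\LL$, let $A$ be the set of such times for which
\[
\norm{g(t)}\le R,\qquad
\norm{\vphi_t^\pm-a^\pm}\le\tfrac14\norm{a^+-a^-}.
\]
These countably many sets cover all times of nonuniqueness, so it suffices
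to show that each is null.

Write $\cE_t(\vphi)=\cE(\gamma(t),0;\vphi)$. For $s,t\in A$, minimality gives
\begin{align*}
\cE_t(\vphi_t^+)-\ip{g(t)}{\vphi_t^+}&\le\cE_t(\vphi_s^-)-\ip{g(t)}{\vphi_s^-},\\
\cE_s(\vphi_s^-)-\ip{g(s)}{\vphi_s^-}&\le\cE_s(\vphi_t^+)-\ip{g(s)}{\vphi_t^+}.
\end{align*}
All terms are finite by \eqref{eq:Wgamma}. Adding the two inequalities and
using \eqref{eq:regular}, we obtain
\[
\ip{g(t)-g(s)}{\vphi_t^+-\vphi_s^-}
\ge(\cE_t-\cE_s)(\vphi_t^+)+(\cE_s-\cE_t)(\vphi_s^-)
\ge-2L\varrho(\abs{t-s}).
\]
The vector $\vphi_t^+-\vphi_s^-$ lies within $\frac12\norm{a^+-a^-}$ of
$a^+-a^-$. With $e=(a^+-a^-)/\norm{a^+-a^-}$, it follows that
\[
\ip{g(t)-g(s)}{e}\ge-\tfrac12\norm{g(t)-g(s)}
-\frac{2L}{\norm{a^+-a^-}}\,\varrho(\abs{t-s}).
\]
Exchanging $s$ and $t$ gives the opposite bound. Thus $A$ satisfies
\eqref{eq:cone} and is null.
\end{proof}

\begin{prop}\label{prop:generic}
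Let $\varrho$ be a modulus.
\begin{enumerate}
\item[(a)] If $g$ is $\varrho$-rough, so is $g_0+\delta g$ for Lipschitz
$g_0$ and $\delta\ne0$.
\item[(b)] The $\varrho$-rough loads are residual in $L^2(0,T;\LL)$, and the
continuous ones are residual in $C([0,T];\LL)$.
\item[(c)] If $\varrho(r)=r$, almost every path of the process $Z$ in Theorem
\ref{thm:main} is $\varrho$-rough.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because $\varrho(r)\ge r$, so the increments of $g_0$ can be
absorbed in the last term of \eqref{eq:cone}.

For the other parts we use a criterion. Let $\{u_k\}$ be dense in the unit
sphere of $\LL$. For $k,L\in\N$, let $\theta^{k,L}_h(t;g)$ be the proportion
of $s\in(t,t+h)$ for which
\begin{equation}\label{eq:exit}
\abs{\ip{g(s)-g(t)}{u_k}}>\tfrac34\norm{g(s)-g(t)}+L\varrho(s-t).
\end{equation}
We claim that $g$ is $\varrho$-rough if
\begin{equation}\label{eq:criterion}
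\limsup_{h\downarrow0}\theta_h^{k,L}(t;g)>0
\quad\text{for all }k,L\text{ and a.e.\ }t.
\end{equation}
Indeed, let $A$ satisfy \eqref{eq:cone} with $L\in\N$, and choose $k$ with
$\norm{e-u_k}\le\frac14$. For $t\in A$, the measurable set of $s$ satisfying
\eqref{eq:exit} does not meet $A$. It therefore meets a measurable hull of
$A$ in a null set. If $t$ is also a density point of that hull, then
$\theta_h^{k,L}(t;g)\to0$. By \eqref{eq:criterion} and Lebesgue's density
theorem, $A$ is null.

(b) For $k,L,m\in\N$, let $U_{k,L,m}$ be the set of loads for which there is
$h\in(0,2^{-m})$ with
\[
\bigl|\{t\in(0,T-h):\theta^{k,L}_h(t;g)>\tfrac13\}\bigr|>T-2^{-m}.
\]
By the Borel--Cantelli lemma, a load lying in all these sets satisfies
\eqref{eq:criterion}. The inequalities involved are strict, so two
applications of Fatou's lemma show that the left-hand side is lower
semicontinuous under a.e.\ convergence of $g$. Hence $U_{k,L,m}$ is open in
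both spaces.

To prove density, let $g_0$ be Lipschitz with constant $\Lambda$, and let
$\delta>0$. Put
\[
g(t)=g_0(t)+\delta\,z(t/h)\,u_k,\qquad z(r)=\operatorname{dist}(r,\mathbb Z).
\]
As $s$ runs over $(t,t+h)$, the value $z(s/h)$ is uniformly distributed on
$[0,\frac12]$. Thus $\abs{z(s/h)-z(t/h)}\ge\frac18$ for at least half of
these $s$. For such $s$,
\[
\abs{\ip{g(s)-g(t)}{u_k}}-\tfrac34\norm{g(s)-g(t)}
\ge\frac\delta{32}-2\Lambda h,
\]
which exceeds $L\varrho(h)$ when $h$ is small. Hence $g\in U_{k,L,m}$ for
small $h$, and $g$ is uniformly within $\delta$ of $g_0$. Lipschitz loads
are dense in both spaces, so (b) follows.

(c) Fix $k,L$ and $t<T$. The set
$B=\{z\in\LL:\abs{\ip{z}{u_k}}>\frac34\norm z+1\}$ is open and nonempty. The
random variable $(Z(t+r)-Z(t))/\sqrt r$ has a Gaussian law that is
independent of $r$ and has full support, since the covariance is injective.
It therefore lies in $B$ with a fixed probability $q>0$. Define
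\[
Y_h=\frac1h\int_0^h\mathbf 1_B\Bigl(\frac{Z(t+r)-Z(t)}{\sqrt r}\Bigr)dr.
\]
Then $0\le Y_h\le1$ and $\E Y_h=q$, so $\E\limsup_mY_{1/m}\ge q$. By
Blumenthal's zero-one law, this upper limit is a.s.\ constant, and hence at
least $q$. For $h<L^{-2}$ we have $\theta^{k,L}_h(t;Z)\ge Y_h$. By Fubini's
theorem, \eqref{eq:criterion} holds almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cG$ be the set of $\varrho_*$-rough loads. Part (ii) follows from
Proposition \ref{prop:generic}(a),(b).

Let $g\in\cG$ and take any relaxed solution; one exists by Theorem
\ref{thm:relaxed}. By Lemma \ref{lem:modulus} and Proposition
\ref{prop:unique}, almost surely, $\cM(\gamma(t),g(t))$ reduces to
$\vphi(t)=\mathfrak s(\gamma(t),g(t))$ for a.e.\ $t$. This process is
predictable, and the first marginal of $\nu_t$ is $\delta_{\vphi(t)}$.
Define the predictable processes
\[
\bar v_j(t)=\int_\cX v_j\,d\nu_t,\qquad j=i,e.
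\]
By \eqref{eq:L1}, these integrals converge in $W^{1,1}(\cO)$ for a.e.\
$(\omega,t)$. For fixed $\vphi$, the function $b_\psi$ and the equations
defining $\Sigma$ are affine in $(v_i,v_e)$, while $\cD$ and $\cR$ are
convex and lower semicontinuous. By Jensen's inequality, Definition
\ref{def:sol} remains valid when $\nu_t$ is replaced by the Dirac mass at
$(\vphi(t),\bar v_i(t),\bar v_e(t))$. This proves (i).

Under \eqref{eq:extra}, the same argument applies with $\varrho(r)=r$, and
(iii) follows from Proposition \ref{prop:generic}(a),(c).
\end{proof}

\section{An example of nonexistence}\label{sec:non}

\begin{proof}[Proof of Theorem \ref{thm:non}]
We first find a passive body with two differently strained minimizers, using
a planar version of Rivlin's instability under dead tension \cite{Riv}. We
then choose a feedback that forces the body to mix them.

\emph{Step 1: two minimizers.} Take the energy density $1+\frac12\abs F^2$,
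with $g=0$ and $\vphi_b(x)=\frac5{2\alpha}x$. If $\det F=1$, then
$\abs F^2=(\tr F)^2+(F_{21}-F_{12})^2-2$. By the divergence theorem, the
energy equals, up to a constant,
\[
\tfrac12\norm{\Div\vphi-\tfrac52}^2+\tfrac12\norm{\curl\vphi}^2
+\frac\alpha2\int_{\partial\cO}\abs\vphi^2\,dS.
\]
Let $\vphi_\alpha$ be a minimizer. Comparison with
$x\mapsto(2x_1,x_2/2)$ shows that $\Div\vphi_\alpha\to\frac52$ and
$\curl\vphi_\alpha\to0$ in $L^2$ as $\alpha\to0$. In particular,
$\nabla\vphi_\alpha$ is bounded in $L^2$. After subtracting the means, a
subsequence converges weakly in $H^1$ to some $\vphi$. The convergence is
strong in $H^1_{\mathrm{loc}}$, because
$\norm{\nabla u}^2=\norm{\Div u}^2+\norm{\curl u}^2$ for compactly supported
$u$. Hence $\det\nabla\vphi=1$.

In complex notation, $\vphi(z)=\frac54z+\overline{f(z)}$ with $f$
holomorphic, and $\det\nabla\vphi=\frac{25}{16}-\abs{f'}^2$. So $\abs{f'}$
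is constant, and therefore $f'$ is constant. Thus $\nabla\vphi$ is a constant
symmetric matrix $U$ with eigenvalues $2$ and $\frac12$. Let $Q$ be the
rotation by $\pi/2$. Then $Q^T\vphi_\alpha(Qx)$ is also a minimizer, and its
strain $F^TF$ tends to $Q^TU^2Q\ne U^2$. We can therefore fix $\alpha>0$ for
which the set $\cM_0$ of minimizers contains two maps $\vphi^\pm$ with
different strains.

\emph{Step 2: the coupling function.} Choose
$c\in C_c^\infty(\R^{2\times2})$, depending only on $F^TF$, such that
$c^\pm=c(\nabla\vphi^\pm)$ differ on a set of positive measure. Let $S_k$ be
the set of $x\in\cO$ for which $\lfloor kx_1\rfloor$ is even, and put
\[
j_k(x,F)=\begin{cases}
c(F)-\frac12\bigl(c^+(x)+c^-(x)\bigr),&x\in S_k,\\[2pt]
c(F)^2-\frac12\bigl(c^+(x)^2+c^-(x)^2\bigr),&x\notin S_k.
\end{cases}
\]
Suppose that for every $k$ some $\vphi_k\in\cM_0$ satisfies
$j_k(\cdot,\nabla\vphi_k)=0$ a.e. By Lemma \ref{lem:min}, a subsequence
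converges in $\cA$ to some $\vphi$. Since $\mathbf 1_{S_k}\weak\frac12$, we
obtain both $c(\nabla\vphi)=\frac12(c^++c^-)$ and
$c(\nabla\vphi)^2=\frac12((c^+)^2+(c^-)^2)$. This forces $c^+=c^-$ a.e.,
which is a contradiction. Hence, for some $k$, the function $j=j_k$
satisfies
\begin{equation}\label{eq:j}
j(\cdot,\nabla\vphi^+)+j(\cdot,\nabla\vphi^-)=0,\qquad
\norm{j(\cdot,\nabla\vphi)}>0\quad\text{for all }\vphi\in\cM_0.
\end{equation}

\emph{Step 3: the model.} Set
\[
\cW=1+\tfrac12\abs F^2+\eps\,j(x,F)\sin\gamma,\qquad
\Ion=v^3-\eps\,j(x,F)\cos w,\qquad G=H=v.
\]
Take $K_i=K_e=\mathrm{Id}$, and let the noise, the stimuli and the initial
data vanish. The function $j$ and its first two derivatives in $F$ are
bounded. Hence, for small $\eps>0$, (A.1)--(A.6) and \eqref{eq:extra} hold,
with $c_0=\frac18$. Also $\cM(0,0)=\cM_0$. Let
$m(\gamma)=\min_\cA\cE(\gamma,0;\cdot)$. This function is Lipschitz on
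$L^2(\cO)$, and \eqref{eq:j} gives
\begin{equation}\label{eq:m}
m(\gamma)\le\tfrac12\cE(\gamma,0;\vphi^+)+\tfrac12\cE(\gamma,0;\vphi^-)=m(0).
\end{equation}

Suppose that a weak martingale solution exists on $[0,T]$. Then
$w(t)=\gamma(t)=\int_0^tv\,ds$, and $t\mapsto m(\gamma(t))$ is Lipschitz.
For a.e.\ $t$, the function
$s\mapsto\cE(\gamma(s),0;\vphi(t))-m(\gamma(s))$ is nonnegative, and it
vanishes and is differentiable at $s=t$. Therefore
\[
\frac d{dt}m(\gamma(t))=\eps\int_\cO j(x,\nabla\vphi(t))\,v\cos\gamma\,dx,
\qquad\cR=\cD+\norm v_4^4-\frac d{dt}m(\gamma(t)).
\]
The energy inequality \eqref{eq:energy} and \eqref{eq:m} now give
\[
\E\int_0^T\bigl(\cD+\norm v_4^4\bigr)dt\le\E\,m(\gamma(T))-m(0)\le0.
\]
Hence $v=w=\gamma=0$ and $J_i=0$, and $\vphi(t)\in\cM_0$ for a.e.\ $t$.
Equation \eqref{eq:weak} reduces to $j(\cdot,\nabla\vphi(t))=0$ for a.e.\
$t$, which contradicts \eqref{eq:j}.
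\end{proof}

\end{document}
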